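\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Percolation among Poissonian obstacles: an integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vacant set left in $\R^d$, $d\ge2$, by an isotropic Poissonian cloud of convex obstacles, bounded or not, with intensity parameter $u$. Let $W(r)$ be $r$ times the surface area, per unit volume, of the obstacles that contain a $(d-1)$-dimensional disc of radius $r$. We prove that the vacant set percolates for some $u>0$ if and only if $\int_1^\infty W(r)^{d+1}\,dr/r<\infty$. In that case the critical intensity equals $1/\sup_r W(r)$, up to factors depending only on $d$. For these clouds this answers a question of Hil\'ario, Sidoravicius and Teixeira. We also show, assuming neither convexity nor invariance, that obstacles of large-scale dimension less than $d-1$ always leave a percolative phase.
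\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The purpose of this article is to decide which Poissonian clouds of obstacles leave a vacant set that percolates at low intensity. We begin by recalling where the problem comes from.

When the obstacles have bounded diameter, a comparison with Bernoulli percolation produces an unbounded vacant component as soon as the intensity is small. For balls with a random radius $R$, Penrose \cite{Pen} and Ahlberg, Tassion and Teixeira \cite{ATT} showed that this persists whenever $E[R^d]<\infty$, that is, whenever the balls do not cover the space.

Elongated obstacles behave differently. Tykesson and Windisch \cite{TW} studied infinite cylinders of radius one. For $d\ge4$ they found an unbounded vacant component inside a plane. For $d=3$ they showed that a plane never contains one, because triples of cylinders form arbitrarily large triangles around the origin. Hil\'ario, Sidoravicius and Teixeira \cite{HST} then obtained a percolative phase in $\R^3$ by replacing the plane with a rough surface. As the plane and the surface have the same decay of correlations, they asked which feature of a cloud of obstacles rules out a percolative regime, and which clouds have a non-degenerate phase transition; see the Introduction and Remark~3.2 of \cite{HST}.

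This question has since been treated one family at a time. Teixeira and Ungaretti \cite{TU} considered planar ellipses whose major axis has a tail of order $r^{-\alpha}$, and found a percolative phase exactly when $\alpha>2$. Lattice models in which lines or higher-dimensional subspaces are removed appear in \cite{HS,AHLS}. Alves and Teixeira \cite{AT} gave a non-planar construction for cylinders, based on a decoupling inequality. For general convex grains the occupied set is studied in \cite{GKM}, but we know of no general criterion for the vacant set.

Here is our setting. A \emph{shape} is a set $K_0\times\R^k\subset\R^d$, where $0\le k\le d-1$ and $K_0\subset\R^{d-k}$ is non-empty, compact and convex. We are given a $\sigma$-finite measure $\nu$ on shapes. Placing the shapes at uniform positions and orientations yields an isometry-invariant measure $\mu$ on \emph{obstacles}, see Section~\ref{s:notation}. Our only assumption is local finiteness:
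\begin{equation}
\label{e:H}
\mu(K:\ K\text{ meets the unit ball})<\infty .
\end{equation}
Under $\PP_u$, let $\omega$ be a Poisson process of obstacles with intensity $u\mu$, and put
\[
\V=\R^d\setminus\bigcup_{K\in\omega}K,\qquad
u_*=\inf\{u>0:\ \PP_u[\V\text{ has an unbounded component}]=0\}.
\]

Let $a(K)\in[0,\infty]$ be the supremum of the radii of the $(d-1)$-dimensional discs contained in $K$. This is the largest scale at which $K$ acts as a wall. Let $\sigma(K)$ be the surface area of $K_0$ in $\R^{d-k}$, both sides being counted if $K_0$ is flat. Define
\begin{equation}
\label{e:W}
S(r)=\int 1_{\{a(K)\ge r\}}\,\sigma(K)\,\nu(dK),\qquad W(r)=rS(r),\qquad W^*=\sup_{r>0}W(r).
\end{equation}
Up to constants, $uW(r)$ is the mean number of walls of size at least $r$ at distance of order $r$ from a given point. Our main result is the following.

\begin{theorem}
\label{t:main}
Let $d\ge2$, assume \eqref{e:H}, and set
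\[
I=\int_1^\infty W(r)^{d+1}\,\frac{dr}{r}.
\]
\begin{enumerate}
\item If $I=\infty$, then for every $u>0$ all components of $\V$ are almost surely bounded.
\item If $I<\infty$, then $W^*<\infty$ and
\[
\frac{c}{W^*}\le u_*\le\frac{C}{W^*},
\]
where $c,C\in(0,\infty)$ depend only on $d$. For $u\le c/W^*$, the set $\V$ has an unbounded component almost surely.
\end{enumerate}
\end{theorem}

In the first case we shall find infinitely many simplices around the origin, each bounded by just $d+1$ obstacles. The theorem thus says that this mechanism, the analogue of the triangles of \cite{TW}, is the only one that can destroy the percolative phase. Here are four consequences.

\emph{A single shape.} If $\nu$ is a unit mass at $K$ and $0<a(K)<\infty$, then $u_*\asymp1/(a(K)\sigma(K))$, uniformly over all shapes. For ellipsoids in $\R^3$ with semi-axes $b_1\ge b_2\ge b_3$ this gives $u_*\asymp 1/(b_1b_2^2)$.

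\emph{Thickened flats.} Take the $R$-neighborhoods of $k$-dimensional flats, with $R$ random and $k\le d-2$. Then $\int_0^\infty W(r)\,dr/r$ is a multiple of $E[R^{d-k}]$, so $u_*>0$ as soon as this moment is finite. Otherwise the space is covered. The case $k=0$ is the existence of a percolative phase in \cite{Pen,ATT}, and the case $k=1$, $R=1$ is that in \cite{TW,HST}.

\emph{Plane sections.} The traces of unit cylinders on a plane form a planar cloud of ellipses with $W(r)\asymp r^{3-d}$ for large $r$. This recovers the dichotomy of \cite{TW} between $d=3$ and $d\ge4$.

\emph{The borderline.} For flat discs whose radius has a tail of order $r^{-d}(\log r)^{-\beta}$ one finds $W(r)\asymp(\log r)^{-\beta}$. A percolative phase therefore exists if and only if $\beta>1/(d+1)$.

Part of our method needs neither convexity nor any invariance. It yields a second result, which shows that no rate of decay of correlations is required. Cubes are always parallel to the axes.

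\begin{theorem}
\label{t:thin}
Let $d\ge 2$ and let $\mu$ be any measure on closed subsets of $\R^d$ such that, for each unit cube, the sets meeting it have measure at most one. Suppose that there are $b,\beta>0$ such that, for all $R\ge r\ge1$, the part of any obstacle inside any cube of side $R$ can be covered by $b(R/r)^{d-1-\beta}$ cubes of side $r$. Then $\V$ almost surely has an unbounded component for all $u\le u_0$, where $u_0>0$ depends only on $d$, $b$ and $\beta$.
\end{theorem}

Poissonian hyperplanes show that $\beta=0$ cannot be allowed.

Two difficulties stand in the way of Theorem~\ref{t:main}. The first is dependence. For cylinders, two nearby cubes of side $r$ share of order $r^{d-1}$ obstacles. In \cite{TW,HST} this is avoided by working on a surface, where few obstacles are shared. No fixed surface can serve us: three walls already enclose a region of a plane, whereas the test involves $d+1$ of them.

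We do not decouple at all. A set of cubes that blocks a larger cube has a large projection, while a thin obstacle meets only a small fraction of such a set. This allows us to certify that a cube is blocked by a binary tree of \emph{distinct} obstacles, chosen greedily so as to avoid those already used. The expected number of these trees is then computed as if everything were independent. Carrying a few prescribed obstacles through a renormalization is an idea of \cite{HST}. The hierarchy of cubes is in the spirit of \cite{CCD}, the resulting recursion has the form of the one in \cite{Gou}, and bad boxes that are not aligned were used for cylinders in \cite{AT}.

The second difficulty is that $\int^\infty W(r)\,dr/r$ may diverge while $I$ is finite. Walls then appear near the origin at infinitely many scales, and they have to be circumvented. We do this with a ball that moves and grows, steered away from the walls that it has detected. Up to $d$ walls always leave a direction of escape, but they may confine the ball to a long narrow wedge. We show that the time lost in such wedges is small enough to preserve the exponent $d+1$, with no logarithmic loss.

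Our results concern the whole space. They do not include the slab statement of \cite{HST}, and they do not settle whether the transition is sharp; see Remark~\ref{r:open}.

Section~\ref{s:notation} constructs the model and states two geometric lemmas, whose proofs are in the Appendix. Section~\ref{s:renorm} develops the renormalization scheme and proves Theorem~\ref{t:thin}. The moving ball is analyzed in Section~\ref{s:ball}, and Theorem~\ref{t:main} is proved in Section~\ref{s:main}.

\section{Notation}
\label{s:notation}

The letters $c$ and $C$ stand for positive finite constants that depend only on $d$ and may change at each occurrence. Further dependence is shown by a subscript, and $c_1,c_2,c_3$ keep their values. We write $B(x,r)$ for the open Euclidean ball, $B$ for the unit ball of the relevant dimension, and $|A|$ for the Lebesgue measure of a set $A$.

An obstacle is a triple formed by a shape $K_0\times\R^k$, a point $x\in\R^{d-k}$ and a rotation $\theta\in SO_d$. We identify it with the set $\theta((K_0+x)\times\R^k)$. The measure $\mu$ is $\nu(dK)\,dx\,d\theta$, where $d\theta$ is the Haar probability measure. It is invariant under translations and rotations, and \eqref{e:H} reads $\int|K_0+B|\,d\nu<\infty$. Since finitely many obstacles meet each ball, $\V$ is open and its components are path-connected.

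The surface area $\sigma(K)$ is the derivative of $t\mapsto|K_0+tB|$ at $0$. By Steiner's formula it is at most $|K_0+B|$, so $S$ is bounded. As $S$ is non-increasing,
\begin{equation}
\label{e:Wmono}
W(r')\le (r'/r)\,W(r)\quad\text{for }r'\ge r .
\end{equation}
It follows that $I<\infty$ implies $W^*<\infty$. Moreover, $W^*<\infty$ implies that $a(K)<\infty$ for $\mu$-almost every $K$.

We use two standard properties of Poisson processes, see \cite{LP}. The first is the Mecke formula: for measurable $f\ge0$,
\begin{equation}
\label{e:mecke}
\EE_u\Big[\sum f(K_1,\dots,K_i)\Big]=u^i\int f\,d\mu^{\otimes i},
\end{equation}
the sum being over ordered tuples of distinct points of $\omega$. The second is the Markov property. Suppose that we inspect sets of obstacles of finite measure one after the other, each chosen as a function of what was seen before. Given the outcome, the rest of $\omega$ is a Poisson process with intensity $u\mu$ restricted to the complement of the inspected sets.

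The first geometric lemma says that a convex obstacle looks like a flat of codimension two above the scale $a(K)$, and it counts walls.

\begin{lemma}
\label{l:geom}
Let $y\in\R^d$, $r>0$ and $\lambda\ge1$.
\begin{enumerate}
\item Every obstacle with $a(K)<\infty$ lies within distance $c_1a(K)$ of a $(d-2)$-dimensional flat $F(K)$. This flat is attached to the shape and moves with it.
\item For $0<t\le\lambda r$, $\ \mu\big(a(K)\ge r,\ 0<\dist(y,K)\le t\big)\le C_\lambda\,t\,S(r)$.
\item $\mu\big(r\le a(K)\le\lambda r,\ \dist(y,K)\le\lambda r\big)\le C_\lambda W(r)$.
\end{enumerate}
\end{lemma}

The second one provides walls that fit together into a simplex. Put $\kappa=4d$.

\begin{lemma}
\label{l:simplex}
For $x\in\R^d$ and $t>0$ there are disjoint sets of obstacles $\cA_0(x,t),\dots,\cA_d(x,t)$ with the following properties.
\begin{enumerate}
\item If $K_i\in\cA_i(x,t)$ for $i=0,\dots,d$, then every path from $B(x,t)$ to the complement of $B(x,\kappa t)$ meets $K_0\cup\dots\cup K_d$.
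\item The measure $m(t)=\mu(\cA_i(x,t))$ is finite, does not depend on $i$ or $x$, and satisfies $m(t)\ge cW(c_2t)$.
\item For all $i$ and $j$, we have $\cA_i(x,t)\cap\cA_j(x,t')=\varnothing$ if $t'\ge2t$, and
\[
\mu\big(\cA_i(x,t)\cap\cA_j(x',t)\big)\le C\,m(t)\,t/|x-x'|\quad\text{if }x'\ne x.
\]
\end{enumerate}
\end{lemma}

\section{The renormalization scheme}
\label{s:renorm}

Until Proposition~\ref{p:x}, the obstacles are arbitrary closed sets. Adding independent uniform marks if necessary, we assume that $\mu$ has no atoms.

Fix an integer $\ell\ge2$ and a length $r_0>0$, and put $r_j=r_0\ell^j$. A \emph{$j$-cube} is a closed cube $r_j(z+[0,1]^d)$ with $z\in\mathbb{Z}^d$. For $j\ge1$ it is the union of $\ell^d$ cubes of the previous generation, called its \emph{children}. A \emph{row} is a set of $\ell$ children lined up along a coordinate direction. There are $\ell^{d-1}$ rows in each direction.

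A $0$-cube is \emph{good} if it meets no obstacle of $\omega$. For $j\ge1$, a $j$-cube is good if
\begin{equation}
\label{e:good}
\text{in each direction, at most $\ell^{d-1}/(4d)$ of its rows contain a child that is not good.}
\end{equation}
All other cubes are \emph{bad}. We first check that good cubes produce vacant connections.

\begin{lemma}
\label{l:core}
One can assign to each good cube $Q$ a connected set $\core(Q)\subset\V\cap Q$, meeting every face of $Q$, in such a way that
\begin{enumerate}
\item the cores of two good $j$-cubes with a common $(d-1)$-dimensional face intersect;
\item if all children of $Q$ are good, then $\core(Q)$ contains all of their cores.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a good $j$-cube with $j\ge1$. Call a row clean if all its children are good. Pick two children $z,z'$ independently and uniformly, and go from $z$ to $z'$ by changing one coordinate at a time. The $i$-th stretch lies in a uniformly distributed row of direction $i$. By \eqref{e:good}, all $d$ rows used are clean with probability at least $3/4$.

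Hence some face-connected component $\Gamma(Q)$ of the set of good children contains at least $3/4$ of all children. In each direction, $\Gamma(Q)$ meets at least $3/4$ of the rows, and at most $1/8$ of the rows are not clean. Therefore
\begin{equation}
\label{e:rows}
\text{in each direction, more than half of the rows are contained in $\Gamma(Q)$.}
\end{equation}

Set $\core(Q)=Q$ for a good $0$-cube, and $\core(Q)=\bigcup_{Q'\in\Gamma(Q)}\core(Q')$ for $j\ge1$. We argue by induction on $j$. The core is connected by (1) at the previous generation, and it meets every face by \eqref{e:rows}. If $Q$ and $\widetilde Q$ are good and share a face, then \eqref{e:rows} gives two aligned rows orthogonal to that face, one in $\Gamma(Q)$ and one in $\Gamma(\widetilde Q)$. Their end children share a face, which proves (1). Property (2) is clear.
\end{proof}

Suppose now that each obstacle has a \emph{level} $\lev(K)\in\{0,1,2,\dots\}$ such that, for all $j\ge1$,
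\begin{equation}
\label{e:thin}
\begin{array}{c}
\text{in each direction, an obstacle of level less than $j$}\\
\text{meets at most $\ell^{d-1}/(12d)$ rows of any $j$-cube.}
\end{array}
\end{equation}

A \emph{witness} for a $j$-cube $Q$ is a finite set of obstacles, defined recursively. It is either a single obstacle of level $j$ that meets $Q$, or, if $j\ge1$, the union of two \emph{disjoint} witnesses for children of $Q$. All obstacles of a witness meet $Q$, and their weights $2^{\lev(K)}$ add up to $2^j$. For a finite set $\cO$ of obstacles, let
\[
\Phi(\cO,Q)=\sum_{K\in\cO,\ K\cap Q\ne\varnothing}2^{\lev(K)} .
\]

The next lemma takes the place of a decoupling inequality.

\begin{lemma}
\label{l:witness}
Let $Q$ be a bad $j$-cube that meets no obstacle of $\omega$ of level larger than $j$. Let $\cO\subset\omega$ be finite, with $\Phi(\cO,Q)<2^j$. Then $\omega\setminus\cO$ contains a witness for $Q$.
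\end{lemma}

\begin{proof}
We use induction on $j$. If an obstacle of $\omega$ of level $j$ meets $Q$, then it is too heavy to belong to $\cO$, and it is a witness. This covers the case $j=0$.

Otherwise, all obstacles of $\omega$ meeting $Q$ have level less than $j$. As $Q$ is bad, there is a set $\mathcal{B}$ of more than $\ell^{d-1}/(4d)$ bad children, lying in distinct rows of one direction. By \eqref{e:thin}, each obstacle of $\omega$ meets at most a third of the members of $\mathcal{B}$. Averaging over $\mathcal{B}$, we see that for every finite $\cO'\subset\omega$,
\begin{equation}
\label{e:average}
\text{some $Q'\in\mathcal{B}$ satisfies }\Phi(\cO',Q')\le\tfrac13\Phi(\cO',Q).
\end{equation}

Apply \eqref{e:average} to $\cO$. We get a bad child $Q_1$ with $\Phi(\cO,Q_1)<2^{j-1}$, and by induction a witness $\mathcal{W}_1\subset\omega\setminus\cO$ for $Q_1$. Now $\Phi(\cO\cup\mathcal{W}_1,Q)<3\cdot2^{j-1}$. So \eqref{e:average} gives a bad child $Q_2$ with $\Phi(\cO\cup\mathcal{W}_1,Q_2)<2^{j-1}$. By induction, $Q_2$ has a witness $\mathcal{W}_2$ disjoint from $\cO\cup\mathcal{W}_1$. Then $\mathcal{W}_1\cup\mathcal{W}_2$ is the required witness.
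\end{proof}

To count witnesses, let $m_j$ be the supremum over $j$-cubes $Q$ of $\mu(\lev(K)=j,\ K\cap Q\neq\varnothing)$, and define
\begin{equation}
\label{e:rec}
x_0=um_0,\qquad x_j=um_j+\ell^{2d}x_{j-1}^2 .
\end{equation}

\begin{lemma}
\label{l:count}
Let $Q$ be a $j$-cube and $0\le q\le j$. The probability that $\omega$ contains a witness for $Q$ made of obstacles of level at most $j-q$ is bounded by $\ell^{2d(2^q-1)}x_{j-q}^{2^q}$.
\end{lemma}

\begin{proof}
A witness is described by a finite binary tree of cubes rooted at $Q$, with distinct obstacles attached to its leaves. A leaf that is an $i$-cube carries an obstacle of level $i$ that meets it. By \eqref{e:mecke}, a given tree is realized with probability at most the product of the factors $um_i$ over its leaves. A vertex is either a leaf or has one of at most $\ell^{2d}$ ordered pairs of children. The sum over all trees is therefore at most $x_j$. If no leaves are allowed in the top $q$ generations, the terms $um_i$ disappear from the last $q$ steps of \eqref{e:rec}, which gives the stated bound.
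\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
Take $r_0=1$ and give level $0$ to all obstacles. An obstacle meets at most $3^db\,\ell^{d-1-\beta}$ children of any cube, so \eqref{e:thin} holds for $\ell$ large enough. If $u\le\ell^{-2d}/2$, then \eqref{e:rec} gives $\ell^{2d}x_j\le2^{-2^j}$. By Lemma~\ref{l:witness} with $\cO=\varnothing$ and Lemma~\ref{l:count}, a $j$-cube is bad with probability at most $x_j$.

By the Borel--Cantelli lemma, almost surely all children of $[0,r_j]^d$ are good for all large $j$. By Lemma~\ref{l:core}, the cores of these cubes then increase to an unbounded connected subset of $\V$.
\end{proof}

We return to convex obstacles. From here to the end of Section~\ref{s:ball} we assume $W^*<\infty$ and fix a number $w>0$ with $w\ge W^*$. Define
\[
\lev(K)=\min\{j\ge0:\ a(K)\le r_j\}.
\]
If $\lev(K)<j$, then by Lemma~\ref{l:geom}(1) the projection of $K$ on a coordinate hyperplane lies within distance $c_1r_{j-1}$ of a flat of dimension $d-2$. Hence $K$ meets at most $C\ell^{d-2}$ rows of a $j$-cube in each direction. We fix $\ell$, depending only on $d$, so that \eqref{e:thin} holds.

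As $r_0\downarrow0$, the quantity $m_0$ decreases to $\mu(a(K)=0,\ 0\in K)=0$. We fix $r_0$ so that $m_0\le w$. For $j\ge1$, Lemma~\ref{l:geom}(3) gives $m_j\le CW(r_{j-1})$.

It is convenient to replace $W$ by a slowly changing majorant. Let $w_0=w$, let $w_j=W(r_{j-1})$ for $j\ge1$, and put
\[
G(\rho)=\sup_{j\ge0}\ w_j\min\Big(\frac{\rho}{r_j},\frac{r_j}{\rho}\Big)^{\gamma},\qquad\gamma=\frac1{16d}.
\]
From the definition and \eqref{e:Wmono},
\begin{gather}
\label{e:G1}
G\le w,\qquad G(\rho')\le\max(\rho/\rho',\rho'/\rho)^\gamma\,G(\rho),\\
\label{e:G2}
m_j\le c_3G(r_j),\qquad W(\rho)\le CG(\rho)\ \text{ for }\rho\ge r_0,\\
\label{e:G3}
\int_0^\infty G(\rho)^{d+1}\frac{d\rho}{\rho}\le C\sum_{j\ge0}w_j^{d+1}<\infty\quad\text{if }I<\infty .
\end{gather}
We may take $c_3\ge1$. Our smallness condition on $u$ is
\begin{equation}
\label{e:small}
4c_3\,\ell^{2d+1}\,u\,w\le1 .
\end{equation}

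\begin{proposition}
\label{p:x}
Under \eqref{e:small}, $x_j\le2c_3\,u\,G(r_j)$ for all $j\ge0$.
\end{proposition}

\begin{proof}
The case $j=0$ is in \eqref{e:G2}. If the bound holds for $j-1$, then \eqref{e:G1} and \eqref{e:small} give
\[
\ell^{2d}x_{j-1}^2\le\ell^{2d}\cdot2c_3uw\cdot2c_3u\ell^\gamma G(r_j)\le c_3uG(r_j).
\]
Adding $um_j\le c_3uG(r_j)$ completes the induction.
\end{proof}

\section{Steering around the walls}
\label{s:ball}

Assume \eqref{e:small}. In this section we construct a sequence of balls $B(y_s,\rho_s)$ that avoid all obstacles of size comparable to their radius or larger. Smaller obstacles are left to the scheme of Section~\ref{s:renorm}.

Fix an integer $q$, depending only on $d$, with $2^q\ge2d(\log_2\ell+2)$. In particular $2^q\ge d+1$. Put $\Lambda=2\sqrt d\,\ell^{q+2}$, and call an obstacle a \emph{$\rho$-wall} if $a(K)\ge\rho/\Lambda$. For $\rho>\Lambda r_0$, let $n(\rho)$ be the largest $n$ with $2\sqrt d\,r_n\le\rho$. Then
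\begin{equation}
\label{e:gap}
\text{an obstacle that is not a $\rho$-wall has level at most $n(\rho)-1-q$.}
\end{equation}

The direction of escape is supplied by linear algebra. For unit vectors $n_1,\dots,n_i$ with $1\le i\le d$, let $D_i$ be the $i$-dimensional volume of the parallelepiped that they span. There is a unit vector $v=v(n_1,\dots,n_i)$, depending measurably on them, with
\begin{equation}
\label{e:v}
\langle v,n_k\rangle\ge\varepsilon_i:=d^{-d/2}D_i\quad\text{for all }k\le i .
\end{equation}
Indeed, if $D_i=0$, take $v$ orthogonal to all $n_k$. Otherwise, the matrix with rows $n_k$ has singular values at most $\sqrt d$, with product $D_i$. So the system $\langle v',n_k\rangle=1$, $k\le i$, has a solution of norm at most $d^{d/2}/D_i$, and we normalize it. For $i=0$ we set $v=0$, $D_0=1$ and $\varepsilon_0=d^{-d/2}$.

\subsection*{The procedure}
Let $y_0=0$ and $\rho_0>\Lambda r_0$. Let $\cU_{-1}$ be the set of $\rho_0$-walls that meet $B(0,\rho_0)$. In this section, probabilities are conditional on $\omega\cap\cU_{-1}=\varnothing$.

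The steps $s=0,1,\dots$ are grouped into \emph{rounds}. Each round begins with an empty \emph{list} of obstacles, and $\bar\rho$ denotes the radius at its first step. Step $s$ has three parts.

\smallskip
\noindent\emph{Inspection.} Let $\cU_s$ be the set of $\rho_s$-walls that meet $B(y_s,2\rho_s)$. The obstacles of $\omega$ in $\cU_s\setminus(\cU_{-1}\cup\dots\cup\cU_{s-1})$ are \emph{found}. They are appended to the list in a fixed measurable order. If the list now has more than $d$ members, the procedure \emph{stops} for good. For $K$ found at this step, let $p_K$ be its point nearest to $y_s$, and record
\begin{equation}
\label{e:data}
n_K=\frac{y_s-p_K}{|y_s-p_K|},\qquad \alpha_K=\frac{\Lambda a(K)}{\rho_s}\ge1,\qquad h_K(y)=\langle y-p_K,n_K\rangle .
\end{equation}
By convexity, $h_K(y)\le\dist(y,K)$ for all $y$.

\smallskip
\noindent\emph{Move.} Let $K_1,\dots,K_i$ be the list, let $v=v(n_{K_1},\dots,n_{K_i})$, and put
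\[
R=\max\big(2\bar\rho,\ \Lambda a(K_1),\dots,\Lambda a(K_i)\big).
\]
If $i=d$ and $\dist(y_s,K_k)\ge2R$ for all $k$, make the \emph{resting move} $y_{s+1}=y_s$, $\rho_{s+1}=\frac54\rho_s$. In all other cases make the \emph{ordinary move}
\[
y_{s+1}=y_s+\tfrac14\rho_s v,\qquad
\rho_{s+1}=\min\big(\tfrac54\rho_s,\ h_{K_1}(y_{s+1}),\dots,h_{K_i}(y_{s+1})\big).
\]

\noindent\emph{End of the round.} If $\rho_{s+1}>R$, the round ends, and a new one begins at step $s+1$.

\smallskip
Note that $\rho_s\le R$ at every step, and that the radius more than doubles during a complete round. Also, a resting move can only be followed, within its round, by resting moves.

Let $\cN(y,\rho)$ be the set of $\rho$-walls with $\rho\le\dist(y,K)<2\rho$. The following lemma is deterministic.

\begin{lemma}
\label{l:safe}
At every step $s$, no $\rho_s$-wall of $\omega$ meets $B(y_s,\rho_s)$, and the obstacles found belong to $\cN(y_s,\rho_s)$. A move made with a list of length $i$ satisfies
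\begin{equation}
\label{e:growth}
|y_{s+1}-y_s|\le\tfrac14\rho_s,\qquad(1+\tfrac14\varepsilon_i)\,\rho_s\le\rho_{s+1}\le\tfrac54\rho_s .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds for $s=0$. Suppose that it holds at step $s$. The second assertion follows at once. For a resting move, \eqref{e:growth} is clear. Before an ordinary move, every listed $K$ satisfies $h_K(y_s)\ge\rho_s$, either because it has just been found or because the preceding move was ordinary. Then \eqref{e:v} gives $h_K(y_{s+1})\ge(1+\varepsilon_i/4)\rho_s$, and \eqref{e:growth} follows.

In particular, $B(y_{s+1},\rho_{s+1})\subset B(y_s,2\rho_s)$. So a $\rho_{s+1}$-wall $K\in\omega$ meeting $B(y_{s+1},\rho_{s+1})$ would lie in $\cU_s$, and would have been found. Obstacles found in earlier rounds are no longer walls, hence $K$ would be in the list. But both kinds of move leave the listed obstacles at distance at least $\rho_{s+1}$ from $y_{s+1}$.
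\end{proof}

\subsection*{The length of a round}
We record one more datum. For $K\in\cN(y,\rho)$, define $n_K$ and $\alpha_K$ as in \eqref{e:data}, and let $f_K$ be a unit vector orthogonal to both $n_K$ and the flat $F(K)$. We choose $f_K$ measurably in the frame of the shape, so that it turns with $K$ under rotations about $y$. If $d=2$, we take $(n_K,f_K)$ positively oriented. A \emph{uniform pair} is the image of the first two basis vectors under a uniform rotation.

\begin{lemma}
\label{l:onewall}
Let $y\in\R^d$ and $\rho\ge\rho_0$, and let $(n,f)$ be a uniform pair. For every measurable $\psi\ge0$,
\[
\int_{\cN(y,\rho)}\alpha_K^{1/2}\,\psi(n_K,f_K)\,\mu(dK)\le C\,G(\rho)\,E[\psi(n,f)] .
\]
\end{lemma}

\begin{proof}
Rotations about $y$ preserve $\mu$, $\cN(y,\rho)$ and $\alpha_K$, and they rotate $(n_K,f_K)$. So the integral equals $E[\psi(n,f)]\int_{\cN(y,\rho)}\alpha_K^{1/2}\,d\mu$. For $A\ge1$, Lemma~\ref{l:geom}(2), \eqref{e:G1} and \eqref{e:G2} give
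\[
\mu\big(K\in\cN(y,\rho):\alpha_K\ge A\big)\le C\rho\,S(A\rho/\Lambda)\le\frac CA\,W(A\rho/\Lambda)\le CA^{\gamma-1}G(\rho).
\]
As $\gamma<1/2$, the lemma follows.
\end{proof}

Fix the history of the procedure up to the beginning of a round. For $0\le i\le d+1$, let $\cT_i$ be the set of tuples $(K_1,\dots,K_i)$ of obstacles outside the sets inspected so far with the following property: if they are the only such obstacles present, then the round lists all of them, in this order. The procedure depends only on the obstacles that it finds. Hence, if the actual list begins with $K_1,\dots,K_i$, this tuple belongs to $\cT_i$.

For a tuple in $\cT_i$ with $i\le d$, consider the round run with these obstacles alone. Let $N_i$ be its number of steps, counted from the step at which $K_i$ is found, inclusive. For $i=0$ we count all steps. Write $\alpha_k,n_k,f_k$ for the data of $K_k$ at the step where it is found, and put $A_i=\alpha_1\cdots\alpha_i$. For $i=d$, put also
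\[
\delta_k=\max\big(\langle v,n_k\rangle,\ |\langle v,f_k\rangle|\big),\qquad v=v(n_1,\dots,n_d).
\]

\begin{lemma}
\label{l:length}
For a tuple in $\cT_i$ with $i\le d$, the radii at these $N_i$ steps lie in $[\bar\rho,2A_i\bar\rho]$, and
\begin{equation}
\label{e:Ni}
N_i\le C\,D_i^{-1}A_i^\gamma .
\end{equation}
For $i=d$ we also have
\begin{equation}
\label{e:Nd}
N_d\le C\,D_d^{-3/4}A_d^{1/4+\gamma}\sum_{k=1}^d\delta_k^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R_k$ be the value of $R$ for the list $K_1,\dots,K_k$. The obstacle $K_k$ is found at a radius at most $R_{k-1}$, so $R_k\le\alpha_kR_{k-1}$. Thus $R_i\le2A_i\bar\rho$, which bounds the radii. By \eqref{e:growth}, $N_i\le C\varepsilon_i^{-1}\log(2A_i)$, and \eqref{e:Ni} follows.

Let $i=d$. There are at most $C\log(2A_d)$ resting moves. During the ordinary moves, the center advances along a ray of direction $v$, by at least $\bar\rho/4$ each time. Before each of them it is within distance $2R_d$ of some $K_k$.

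At such a position $y$ we have $0\le h_{K_k}(y)\le2R_d$. By Lemma~\ref{l:geom}(1), we also have $|\langle y-z,f_k\rangle|\le CR_d$, where $z$ is a point of $F(K_k)$. One of these two affine functions of $y$ changes at rate $\delta_k$ along the ray. So at most $CA_d/\delta_k$ positions are within distance $2R_d$ of $K_k$, and
\[
N_d\le CA_d\sum_{k=1}^d\delta_k^{-1}.
\]
Multiplying the power $1/4$ of this bound by the power $3/4$ of \eqref{e:Ni} gives \eqref{e:Nd}.
\end{proof}

The bound \eqref{e:Ni} alone would lead to a logarithmically divergent integral in the next proof. The resting move, which yields \eqref{e:Nd}, is there to remove this divergence.

\begin{proposition}
\label{p:round}
Condition on the history up to the beginning of a round with initial radius $\bar\rho$. The procedure stops during this round with probability at most $C(uG(\bar\rho))^{d+1}$. Moreover, the expectation of $\sum_s(\rho_s/\bar\rho)^{(d+1)\gamma}$, summed over the steps of the round, is at most $C$.
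\end{proposition}

\begin{proof}
Let $(K_1,\dots,K_j)\in\cT_j$, with $j\le d$. If $(K_1,\dots,K_{j+1})\in\cT_{j+1}$, the two corresponding runs agree until $K_{j+1}$ is found. So $K_{j+1}$ is found at one of the $N_j$ steps counted above, and it belongs to the set $\cN(y_s,\rho_s)$ of that step. Summing Lemma~\ref{l:onewall} over these steps and using \eqref{e:G1}, we get
\begin{equation}
\label{e:peel}
\int 1_{\cT_{j+1}}\,\alpha_{j+1}^{1/2}\,\psi(n_{j+1},f_{j+1})\,\mu(dK_{j+1})\le C\,N_j\,A_j^\gamma\,G(\bar\rho)\,E[\psi(n,f)] .
\end{equation}

We claim that
\begin{equation}
\label{e:J}
J_i:=\int_{\cT_i}N_i\,A_i^{(d+1)\gamma}\,d\mu^{\otimes i}\le C\,G(\bar\rho)^i\quad\text{for }0\le i\le d .
\end{equation}
Bound $N_i$ by \eqref{e:Ni} if $i<d$, and by \eqref{e:Nd} if $i=d$. Then integrate $K_i,K_{i-1},\dots,K_1$ in turn by means of \eqref{e:peel}, each time bounding the new factor $N_j$ by \eqref{e:Ni}. The exponent of each $\alpha_k$ never exceeds
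\[
\tfrac14+\gamma+(d+1)\gamma+2(d-1)\gamma=\tfrac14+3d\gamma<\tfrac12,
\]
so \eqref{e:peel} applies every time. Since $D_j\le1$ and $\delta_k\le 1$, we obtain in all cases
\begin{equation}
\label{e:angles}
J_i\le C\,G(\bar\rho)^i\;E\Big[D_1^{-1}\cdots D_{d-1}^{-1}\,D_d^{-3/4}\sum_{k=1}^d\delta_k^{-1/4}\Big],
\end{equation}
where $(n_1,f_1),\dots,(n_d,f_d)$ are now independent uniform pairs.

Condition on $n_1,\dots,n_d$, which determine $v$. If $\langle v,n_k\rangle\ge1/2$, then $\delta_k\ge1/2$. Otherwise, the projection of $v$ on $n_k^\perp$ has norm at least $1/2$. For $d\ge3$, the vector $f_k$ is uniform on the unit sphere of $n_k^\perp$, so $\delta_k\le t$ has conditional probability at most $Ct$. For $d=2$ we have $\delta_k\ge1/2$ again. Hence the conditional expectation of $\delta_k^{-1/4}$ is at most $C$.

Next, $D_j=\eta_1\cdots\eta_j$, where $\eta_k$ is the distance from $n_k$ to the span of $n_1,\dots,n_{k-1}$. Therefore
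\[
D_1^{-1}\cdots D_{d-1}^{-1}D_d^{-3/4}=\prod_{k=1}^d\eta_k^{-(d-k+3/4)} .
\]
Given $n_1,\dots,n_{k-1}$, the variable $\eta_k$ is the norm of the projection of a uniform unit vector on a subspace of dimension $d-k+1$. So $\eta_k\le t$ has conditional probability at most $Ct^{d-k+1}$. The expectation in \eqref{e:angles} is thus finite, and \eqref{e:J} is proved.

If the procedure stops, $\omega$ contains a tuple of $\cT_{d+1}$. By the Markov property, \eqref{e:mecke}, and \eqref{e:peel} with $\psi=1$, this has probability at most
\[
u^{d+1}\mu^{\otimes(d+1)}(\cT_{d+1})\le Cu^{d+1}G(\bar\rho)J_d\le C(uG(\bar\rho))^{d+1}.
\]
Finally, a step that begins with the list $K_1,\dots,K_i$ is one of the $N_i$ steps attached to this tuple. So the expectation in the statement is at most $C\sum_{i\le d}u^iJ_i$. This is bounded by $C$, because $uG\le1$.
\end{proof}

\subsection*{The small obstacles}
Call step $s$ \emph{faulty} if $B(y_s,\rho_s)$ contains a bad $n$-cube with $n=n(\rho_s)$ or $n=n(\rho_s)-1$. The position of the ball depends on the obstacles found earlier, and these may still cross it. The set $\cO$ in Lemma~\ref{l:witness} allows us to disregard them.

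\begin{lemma}
\label{l:faulty}
Given the inspections made before step $s$, and on the event that this step takes place, it is faulty with probability at most $C(uG(\rho_s))^{d+1}$.
\end{lemma}

\begin{proof}
Let $\cO$ be the set of obstacles found before step $s$. None has level $0$, as $\rho_0>\Lambda r_0$. A round that finds an obstacle of level $j\ge1$ begins at a radius at most $\Lambda r_j$, and all later rounds begin at radii larger than $\Lambda r_{j-1}$. Since initial radii more than double, there are at most $\log_2\ell+2$ such rounds. Each has contributed at most $d$ obstacles. So $\cO$ contains at most $2^{q-1}$ obstacles of each level.

Let $Q$ be one of the at most $C$ cubes in the definition of a faulty step, and say that it is an $n$-cube. By Lemma~\ref{l:safe} and \eqref{e:gap}, all obstacles of $\omega$ that meet $Q$ have level at most $n-q$. In particular,
\[
\Phi(\cO,Q)\le2^{q-1}\sum_{j\le n-q}2^j<2^n .
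\]
If $Q$ is bad, Lemma~\ref{l:witness} gives a witness in $\omega\setminus\cO$, made of obstacles of level at most $n-q$. Conditionally, $\omega\setminus\cO$ is a Poisson process with intensity at most $u\mu$. By Lemma~\ref{l:count}, Proposition~\ref{p:x} and \eqref{e:G1}, such a witness exists with probability at most
\[
Cx_{n-q}^{2^q}\le C(uG(\rho_s))^{2^q}\le C(uG(\rho_s))^{d+1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:main}

We treat in turn the existence of an unbounded component, the divergent case, and the upper bound on $u_*$.

\begin{proof}[Percolation when $I<\infty$ and $u\le c/W^*$]
Choose $w>0$ with $w\ge W^*$ so that \eqref{e:small} holds. This is possible if $c$ is small enough, depending only on $d$. Run the procedure of Section~\ref{s:ball} from a radius $\rho_0>\Lambda r_0$. By Lemma~\ref{l:geom}(2),
\[
\mu(\cU_{-1})\le CW(\rho_0/\Lambda)+\mu\big(0\in K,\ a(K)\ge\rho_0/\Lambda\big).
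\]
As $\rho_0\to\infty$, the first term vanishes by $I<\infty$ and \eqref{e:Wmono}, and the second one by dominated convergence. So the event $\omega\cap\cU_{-1}=\varnothing$ has probability tending to one.

Condition on this event. By Lemma~\ref{l:faulty}, \eqref{e:G1} and Proposition~\ref{p:round}, the probability that the procedure stops or makes a faulty step is at most
\[
C\,E\Big[\sum_{\text{rounds}}(uG(\bar\rho))^{d+1}\Big]\le C\int_{\rho_0}^\infty(uG(\rho))^{d+1}\,\frac{d\rho}{\rho}.
\]
Here we used \eqref{e:G1} and the fact that the intervals $[\bar\rho,2\bar\rho]$ of different rounds are disjoint. By \eqref{e:G3}, the bound vanishes as $\rho_0\to\infty$.

It remains to find an unbounded component when the procedure never stops and no step is faulty. By Proposition~\ref{p:round}, every round is almost surely finite, so $\rho_s\to\infty$. Let $Q_s$ be an $n(\rho_s)$-cube containing $y_s$. We show that $\core(Q_s)$ and $\core(Q_{s+1})$ lie in the same component of $\V$.

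Put $n=n(\rho_s)$. By \eqref{e:growth}, $n(\rho_{s+1})$ equals $n$ or $n+1$. Let $Q'$ be an $n$-cube with $y_{s+1}\in Q'\subset Q_{s+1}$. The $n$-cubes that meet $B(y_s,\rho_s/2)$ are contained in $B(y_s,\rho_s)$, so they are good. They form a face-connected family that includes $Q_s$ and $Q'$. By Lemma~\ref{l:core}(1), the cores of $Q_s$ and $Q'$ are connected in $\V$. If $Q'\ne Q_{s+1}$, then all children of $Q_{s+1}$ are good, because step $s+1$ is not faulty. Lemma~\ref{l:core}(2) then gives $\core(Q')\subset\core(Q_{s+1})$.

All the cores of the cubes $Q_s$ thus lie in one component, and their diameters tend to infinity. Letting $\rho_0\to\infty$, we conclude that $\V$ has an unbounded component almost surely.
\end{proof}

\begin{proof}[Absence of percolation when $I=\infty$]
Let $E_j$ be the event that $\omega$ has an obstacle in each of $\cA_0(0,2^j),\dots,\cA_d(0,2^j)$. By Lemma~\ref{l:simplex}, these events are independent, and
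\[
\PP_u[E_j]\ge c\,\min\big(1,\ uW(c_22^j)\big)^{d+1}.
\]
By \eqref{e:Wmono}, $I=\infty$ forces $\sum_jW(c_22^j)^{d+1}=\infty$. So infinitely many $E_j$ occur almost surely. On $E_j$, every component of $\V$ that meets $B(0,2^j)$ is bounded. Hence all components are bounded.
\end{proof}

\begin{proof}[The upper bound on $u_*$]
We may assume $0<W^*<\infty$. We use embeddings of binary trees, as R\'ath \cite{Rath} does for random interlacements. By Lemma~\ref{l:simplex}(2), we can fix $t$ with $m(t)\ge cW^*$. Let $L_n=(10\kappa)^nt$. Say that $x\in(L_n/d)\mathbb{Z}^d$ is \emph{$n$-crossed} if some path in $\V$ meets both $B(x,L_n)$ and the complement of $B(x,\kappa L_n)$.

For $n\ge1$, such a path has points at distances $L_n$ and $2L_n$ from $x$. Choose points of $(L_{n-1}/d)\mathbb{Z}^d$ at distance less than $L_{n-1}$ from them. These two points are $(n-1)$-crossed, they are at least $L_n-2L_{n-1}$ apart, and there are at most $C$ possibilities for the pair.

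Iterating from an $n$-crossed origin, we obtain one of at most $C^{2^n}$ binary trees, whose leaves $z_1,\dots,z_{2^n}$ are $0$-crossed. The descendants of a vertex at height $j$ stay within distance $3L_j$ of it. So two leaves whose last common ancestor is at height $j$ are at distance at least $L_j-8L_{j-1}\ge L_j/2$. It follows that, for every $k$,
\begin{equation}
\label{e:energy}
\sum_{k'\ne k}\frac{t}{|z_k-z_{k'}|}\le\sum_{j\ge1}\frac{2^{j}\,t}{L_j}\le C .
\end{equation}

By Lemma~\ref{l:simplex}(1), for each leaf $z_k$ there is an index $i_k$ such that $\omega$ has no obstacle in $\cA^k:=\cA_{i_k}(z_k,t)$. Fix the tree and the indices. The Cauchy--Schwarz inequality, Lemma~\ref{l:simplex}(3) and \eqref{e:energy} give
\[
\mu\Big(\bigcup_k\cA^k\Big)\ge\frac{\big(\sum_k\mu(\cA^k)\big)^2}{\sum_{k,k'}\mu(\cA^k\cap\cA^{k'})}\ge c\,2^n\,m(t).
\]
Summing over trees and indices,
\begin{equation}
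\label{e:decay}
\PP_u[0\text{ is $n$-crossed}]\le\big(Ce^{-cuW^*}\big)^{2^n}.
\end{equation}
This tends to zero if $uW^*$ exceeds a constant depending only on $d$. An unbounded component of $\V$ would make the origin $n$-crossed for all large $n$. Hence $u_*\le C/W^*$, and the proof of Theorem~\ref{t:main} is complete.
\end{proof}

\begin{remark}
The integral test cannot be read off from the limit of crossing probabilities. Suppose that $W(r)\to0$ as $r\to\infty$, so that $G(r_j)\to0$, and let $u$ satisfy \eqref{e:small}. By Lemmas~\ref{l:witness} and~\ref{l:count}, a $j$-cube $Q$ is bad with probability at most
\[
x_j+u\,\mu(\lev(K)>j,\ K\cap Q\ne\varnothing).
\]
This tends to zero by Proposition~\ref{p:x} and Lemma~\ref{l:geom}(2). So large cubes are crossed by $\V$ with probability tending to one, even when $I=\infty$ and $\V$ does not percolate. The discs of the Introduction with $0<\beta\le1/(d+1)$ are an example.
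\end{remark}

\begin{remark}
\label{r:open}
We close with some problems that are not solved here.

1) When $I<\infty$, the decay \eqref{e:decay} sets in within a factor $C$ of $u_*$. Does fast decay hold for all $u>u_*$? For cylinders, this sharpness question is raised in \cite{HST,AT}.

2) What replaces the test without isotropy? The directions of the walls must then enter the criterion, since parallel hyperplanes do not prevent percolation.

3) Obstacles that are not convex and have dimension at least $d-1$ fall outside both of our theorems. The traces of cylinders on the rough surface of \cite{HST} are of this kind. Is there a criterion that covers them too?
\end{remark}

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Both geometric lemmas rest on a comparison of shapes with boxes. By John's theorem \cite{Sch}, $K_0$ contains an ellipsoid whose dilation by the factor $d$ about its center contains $K_0$. Hence, in a suitable orthonormal frame attached to the shape,
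\begin{equation}
\label{e:box}
\prod_{i=1}^d[-b_i,b_i]\subset K\subset\prod_{i=1}^d[-d^{3/2}b_i,\,d^{3/2}b_i],
\end{equation}
where $b_1\ge\dots\ge b_d\ge0$ and exactly the first $k$ of these numbers are infinite.

Put $c_1=\sqrt2\,d^{3/2}$. The inner box contains a $(d-1)$-dimensional disc of radius $b_{d-1}$. Conversely, any such disc has a diameter parallel to the plane of the last two axes. Also, surface area is monotone under inclusion of convex sets. Therefore
\begin{equation}
\label{e:compare}
b_{d-1}\le a(K)\le c_1b_{d-1},\qquad c\prod_{i=k+1}^{d-1}b_i\le\sigma(K)\le C\prod_{i=k+1}^{d-1}b_i .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:geom}]
For (1), let $F(K)$ be spanned by the first $d-2$ axes of the frame, and use \eqref{e:box} and \eqref{e:compare}.

For a fixed shape and rotation, the positions with $0<\dist(y,K)\le t$ have measure $|K_0+tB|-|K_0|$. This is at most $t$ times the surface area of $K_0+tB$, hence at most $Ct\prod_{i=k+1}^{d-1}(b_i+t)$. If $t\le\lambda a(K)$, then \eqref{e:compare} bounds the last expression by $C_\lambda t\,\sigma(K)$. Integrating over shapes gives (2).

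For (3) we must add the positions with $y\in K$. They have measure $|K_0|\le Cb_d\,\sigma(K)\le C\lambda r\,\sigma(K)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:simplex}]
Let $w_0,\dots,w_d$ be the vertices of a regular simplex inscribed in the unit sphere, so that $\max_i\langle z,w_i\rangle\ge|z|/d$ for all $z$. Let $\Sigma_i$ be the cap of unit vectors at distance less than $1/(2d)$ from $w_i$. These caps are disjoint. If $n_i\in\Sigma_i$ and $h_i\in[t,2t)$, the polytope
\[
\Delta=\{y:\ \langle y-x,n_i\rangle\le h_i\text{ for }i=0,\dots,d\}
\]
satisfies $B(x,t)\subset\Delta\subset B(x,\kappa t)$. Its $i$-th facet lies within distance $\kappa t$ of the point $x+h_in_i$.

Let $(z_1,\dots,z_d)$ be the coordinates of $x$ in the frame of an obstacle $K$. Consider the conditions
\begin{equation}
\label{e:class}
b_{d-1}\ge2\kappa t,\qquad|z_j|\le b_j-\kappa t\ \text{ for }j\le d-1,\qquad t\le|z_d|<2t .
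\end{equation}
When they hold, let $n$ be the unit normal of the hyperplane $\{z_d=0\}$ that points from $x$ towards it, and let $h=|z_d|$. By \eqref{e:box}, $K$ contains the disc of radius $\kappa t$ around $x+hn$ in this hyperplane. Define $\cA_i(x,t)$ by \eqref{e:class} together with $n\in\Sigma_i$. Obstacles chosen from these $d+1$ sets cover the boundary of a polytope $\Delta$ as above, which proves (1).

The conditions \eqref{e:class} are invariant under rotations about $x$, so $n$ is uniformly distributed on the obstacles that satisfy them. For a shape with $b_{d-1}\ge2\kappa t$, the admissible positions have measure $2t\prod_{j=k+1}^{d-1}2(b_j-\kappa t)$. By \eqref{e:compare}, this is comparable to $t\,\sigma(K)$. Thus (2) holds with $c_2=2\kappa c_1$.

The first part of (3) follows from the condition on $|z_d|$. If $K\in\cA_i(x,t)\cap\cA_j(x',t)$, then both $x$ and $x'$ are within distance $2t$ of the hyperplane, so $|\langle x-x',n\rangle|\le4t$. The proportion of $\Sigma_i$ on which this holds is at most $Ct/|x-x'|$, which proves the second part.
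\end{proof}

\end{document}
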